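# Slow mixing of the Gibbs motif sampler: arbitrary start positions, variable motifs and the exact exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodard and Rosenthal proved that a simplified, block-aligned version of the Gibbs motif sampler mixes exponentially slowly when the data contain at least two sufficiently long, perfectly conserved motifs. We prove slow mixing for the original sampler, for motifs that vary between occurrences, and with only one motif in the data. The required motif length is logarithmic in the inverse frequencies. For both samplers and every data sequence, we determine the mixing time up to a polynomial factor in terms of the likelihood. We also treat short motifs when the prior motif frequency is small. Finally, we settle their conjecture that the aligned sampler mixes rapidly when there is at most one motif: it is true for no motif and false for one.

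## 1. The samplers and previous results

Fix an alphabet $\{1,\dots,M\}$ with $M\ge2$, a motif length $w$, a number $\lambda>0$ and a step $d\in\{1,w\}$. The data are $S_1,\dots,S_L$, where $d\mid L$ and $L\ge\max(w,2)$. The set of *starts* is
$$I=\{1\le i\le L-w+1:\ i\equiv1 \pmod d\}.$$
The window at $i$ contains the word $S^{(i)}=(S_i,\dots,S_{i+w-1})$. A *state* is a set $A\subset I$ whose windows are disjoint.

Let $\Theta$ be the set of tuples $\theta=(\theta_0,\dots,\theta_w)$ of strictly positive probability vectors on the alphabet. For a word $s$, write $\theta_{1:w}(s)=\prod_{k=1}^w\theta_k(s_k)$. Put $k(i,A)=k$ if $i$ is the $k$th position of a window of $A$, and $k(i,A)=0$ if $i$ is uncovered. Define
$$W_\theta(A)=\lambda^{|A|}\prod_{i=1}^L\theta_{k(i,A)}(S_i),\qquad Z(\theta)=\sum_AW_\theta(A).$$
Up to a constant factor, $Z$ is the likelihood. With $R_i=\theta_{1:w}(S^{(i)})/\theta_0^{\otimes w}(S^{(i)})$,
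$$Z(\theta)=\prod_{i=1}^L\theta_0(S_i)\cdot\sum_A\prod_{i\in A}\lambda R_i.\tag{1}$$

The posterior $\pi(A)$ is proportional to the integral of $W_\theta(A)$ against fixed independent Dirichlet priors on the $\theta_k$. The sampler holds with probability $1/2$. Otherwise it picks $i\in I$ uniformly and resamples whether $i\in A$ from the conditional law under $\pi$. Let $t_{\rm rel}$ be its inverse spectral gap and $t_{\rm mix}$ its worst-case total variation mixing time at distance $1/4$.

Write $\lambda=p_0/(1-p_0)$. The case $d=1$ is the **original sampler** of Liu, Neuwald and Lawrence [12], with non-overlapping sites. The case $d=w$ is the **aligned sampler** of Woodard and Rosenthal [14]. In the aligned case,
$$Z(\theta)\propto\prod_{i\in I}f_\theta(S^{(i)}),\qquad f_\theta=p_0\,\theta_{1:w}+(1-p_0)\,\theta_0^{\otimes w}.\tag{2}$$

**Previous results.** To my knowledge, the best results for these chains are those of [14], all for the aligned sampler.

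- If the blocks are i.i.d. and $\theta\mapsto E\log f_\theta$ is multimodal, the gap is exponentially small in $L$ (Theorem 3.1).
- This happens when the data contain at least two deterministic motifs, with pairwise Hamming distances linear in $w$, and $w$ exceeds a threshold $w^*$ that the theorem does not quantify (Theorem 3.2, the main theorem).
- For $w=1$, mixing is polynomial (Theorem 3.3).

That paper leaves open the original sampler, variable motifs and short motifs. It also conjectures polynomial mixing when there is at most one true, identifiable motif. Trapping of the original sampler at shifted copies of a motif was observed empirically in [9, 11].

In related work, Jonasson [6] proved slow mixing for an instance of latent Dirichlet allocation. More recently he treated mean-field chains, including samplers for multinomial mixtures [7]. Under regularity conditions, he obtains cutoff at order $n\log n$ when the drift has one attracting point, and an exponential lower bound when it has two. That framework reduces the chain to finitely many counts, which the overlap constraint of the original sampler prevents.

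## 2. New results

Throughout, $\|\cdot\|$ is the $\ell^1$ norm.

### The exact exponent

For a continuous function $h$ on a convex set, define its *depth*
$$D(h)=\sup_{x,y}\ \inf_{\gamma}\Big[\min\{h(x),h(y)\}-\min_\gamma h\Big],$$
where $\gamma$ ranges over continuous paths from $x$ to $y$. This is the critical depth of simulated annealing theory [3, 4]. Note that $|D(h)-D(h')|\le2\sup|h-h'|$.

**Theorem 1.** Consider either sampler.

(a) There is a constant $C$, depending only on $M,w,\lambda$ and the priors, such that for every data sequence
$$L^{-C}e^{D(\log Z)}\le t_{\rm rel},\,t_{\rm mix}\le L^{C}e^{D(\log Z)}.$$

(b) Suppose the data are stationary and ergodic under the shift by $d$. Then, almost surely, $L^{-1}\log Z$ converges on $\Theta$ to a deterministic continuous function $\eta$, and
$$\lim_{L\to\infty}\frac{\log t_{\rm rel}}L=\lim_{L\to\infty}\frac{\log t_{\rm mix}}L=\Delta:=D(\eta).$$

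Thus mixing is exponentially slow if and only if $\Delta>0$.

### Planted motifs

Let $q$ be a strictly positive background law, with smallest and largest entries $q_{\min}$ and $q_{\max}$. For $1\le j\le J$, motif $j$ is a list $\mu^j=(\mu^j_1,\dots,\mu^j_w)$ of probability vectors, called its columns. Its frequency is $p_j>0$, and $P=\sum_jp_j<1$.

The data are a concatenation of i.i.d. tokens. With probability $p_j$, a token is a word drawn from $\mu^j_1\otimes\dots\otimes\mu^j_w$. With probability $1-P$, it consists of $d$ independent letters drawn from $q$. For $d=w$ the tokens are the blocks, and this is the model of [14]. For $d=1$ we take the stationary version, indexed by $\mathbb Z$.

Let $\alpha_j$ be the fraction of positions covered by motif $j$, and let $\alpha=\sum_j\alpha_j$. Let $b^j$ be the vector of letter frequencies outside the occurrences of motif $j$.

The *hidden state* of a position records the type of its token and its place in that token. Given the hidden states, the letters are independent. The *profile* of a start is the list $\nu=(\nu_1,\dots,\nu_w)$ of conditional laws of the letters in its window. Its smoothed log-odds *score* under $\theta$ is
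$$\Phi^\varepsilon_\theta(\nu)=\frac1w\sum_{k=1}^w\sum_m\nu_k(m)\log\frac{\theta_k(m)+\varepsilon}{\theta_0(m)}.$$

Call motif $j$ **$\varepsilon$-separated** if all entries of $b^j$ are at least $\varepsilon$, and $\Phi^\varepsilon_{(b^j,\mu^j)}(\nu)\le-\varepsilon$ for the profile of every start that does not begin an occurrence of motif $j$. In words, the motif's own weight matrix gives every other window a negative expected score.

**Theorem 2 (main theorem).** For $0<\varepsilon\le1/2$ there are $c,C>0$, depending only on $\varepsilon$ and $M$, with the following property. Suppose that $\alpha\le1-\varepsilon$ and that one of these conditions holds.

(a) *Either sampler.* Motifs 1 and 2 are $\varepsilon$-separated.

(b) *Original sampler.* Motif 1 is $\varepsilon$-separated. Here $J=1$ is allowed.

(c) *Aligned sampler.* $J=1$, all entries of $q$ and of $\bar\mu=w^{-1}\sum_k\mu^1_k$ are at least $\varepsilon$, and $\|\bar\mu-q\|\ge\varepsilon$.

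Put $\alpha_*=\min(\alpha_1,\alpha_2)$ in case (a), and $\alpha_*=\alpha_1$ otherwise. Then
$$w\ge C\big(1+|\log\lambda|+\log(1/\alpha_*)\big)\quad\Longrightarrow\quad\Delta\ge c\,\alpha_*.$$
Conversely, for both samplers and every planted model,
$$\Delta\le3\alpha\log(2/q_{\min}).\tag{3}$$

When $\alpha_*$ is comparable to $\alpha$, the two bounds match up to constants. In that case $\log t_{\rm mix}$ has the order of the number of letters covered by motifs.

The separation condition holds in the natural examples.

**Proposition 3.**

(i) Suppose motif $j$ is a fixed word. Suppose that, under the profile of every start that does not begin an occurrence of it, the expected Hamming distance to this word is at least $\kappa w$, where $\kappa>0$. Then the motif is $\varepsilon$-separated, with $\varepsilon$ depending only on $\kappa$ and $(1-\alpha)q_{\min}$.

(ii) Fix $J$, and draw all columns independently from any nondegenerate law with mean $q$. There is $\varepsilon>0$ such that all motifs are $\varepsilon$-separated with probability tending to one as $w\to\infty$.

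A background block has expected distance at least $(1-q_{\max})w$ from any word. So by (i), Theorem 2(a) contains the main theorem of [14]. Part (ii) allows arbitrarily weak conservation.

### Short motifs

For stationary ergodic data, let $g$ be the law of $S^{(1)}$ and let $b$ be the vector of letter frequencies, assumed positive. The *enrichment* of a word is $r(s)=g(s)/b^{\otimes w}(s)$. The *Hamming graph* joins words that differ in one letter.

**Theorem 4.** For either sampler, if some superlevel set $\{s:r(s)\ge\kappa\}$ is disconnected in the Hamming graph, then $\Delta>0$ for all sufficiently small $\lambda$. For planted motifs that are fixed words, the following hold.

(a) *Aligned sampler, any $w\ge2$.* Suppose the motifs differ pairwise in at least two positions, and $p_j>Pq_{\max}^{\,w-1}$ for at least two values of $j$. Then $\Delta>0$ for all sufficiently small $\lambda$.

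(b) *Original sampler, any $w\ge5$.* Suppose $M=4$, $q$ is uniform, and there is one motif, whose consecutive letters differ in at least two places. There is $c=c(w)>0$ such that $\Delta>0$ whenever $p_1\le c$ and $\lambda\le cp_1$.

For small frequencies, these cover the two illustrative examples with $w=5$ in Sections 3.1 and 2.2 of [14].

### The conjecture

**Theorem 5.** Consider the aligned sampler with any $p_0\in(0,1)$.

(a) If there is no motif, then for every $w$ there is $C$ such that, almost surely, $t_{\rm rel},t_{\rm mix}\le L^C$ for all large $L$.

(b) For every $w\ge2$, there is a correctly specified one-motif model ($J=1$, $p_1=p_0$) with $\Delta>0$. It is identifiable if $w\ge3$ and $p_0\ne1/2$.

The example in (b) is a weakly conserved motif. Theorem 2(c) with $p_1=p_0$ gives perfectly conserved counterexamples.

## 3. Proof of Theorem 1

### Removing the boundary

For $0<t<1$, put $\theta^{[t]}=(1-t)\theta+t/M$ entrywise. Let $\Theta_t$ be the compact convex set of parameters whose entries are all at least $t/M$, and let $D_t$ denote depth within $\Theta_t$. Clearly
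$$W_{\theta^{[t]}}(A)\ge(1-t)^LW_\theta(A).\tag{4}$$

**Lemma 6.** Let $h$ be continuous on $\Theta$, with $h(\theta^{[t]})\ge h(\theta)+K\log(1-t)$ for all $\theta$ and $t$, where $K\ge0$. Then $|D(h)-D_t(h)|\le-K\log(1-t)$.

*Proof.* Put $\kappa=-K\log(1-t)$. On the segment from $x$ to $x^{[t]}$ we have $h\ge h(x)-\kappa$. Any $x,y\in\Theta$ can be joined by two such segments and a nearly optimal path in $\Theta_t$ from $x^{[t]}$ to $y^{[t]}$. Hence $D\le D_t+\kappa$.

Now let $x,y\in\Theta_t$ be joined by a path $\gamma$ in $\Theta$. The same two segments and $\gamma^{[t]}$ join them within $\Theta_t$, and $h\ge\min_\gamma h-\kappa$ on this path. Hence $D_t\le D+\kappa$. ∎

### Preliminary comparisons

In this section, $x\lesssim y$ means $x\le L^Cy$ with $C$ as in Theorem 1(a), and $x\asymp y$ means $x\lesssim y\lesssim x$.

Put $\Theta'=\Theta_{1/L}$ and $D'=D_{1/L}(\log Z)$. Since $(1-1/L)^L\ge1/4$, Lemma 6 gives $|D'-D(\log Z)|\le\log4$. We will show that $t_{\rm rel}\asymp e^{D'}$.

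Write $A\sim B$ if the states differ by adding or removing one start. For $\theta\in\Theta'$ we have $\lambda R_i\asymp1$, so
$$W_\theta(A)\asymp W_\theta(B)\qquad(A\sim B).\tag{5}$$
Put $\xi=1/(ML^2)$. For $\theta,\theta'\in\Theta'$,
$$|\log W_\theta(A)-\log W_{\theta'}(A)|\le\|\theta-\theta'\|_\infty/\xi.\tag{6}$$
Fix a $\xi$-net $G\subset\Theta'$ in the sup norm with $|G|\lesssim1$, and put $Y=\sum_{u\in G}Z(u)$. Let $\hat\theta(A)$ maximize $W_\theta(A)$ over $\Theta'$, and let $W^*(A)$ be the maximum. We claim that
$$\pi(A)\asymp\frac{W^*(A)}Y\asymp\frac1Y\sum_{u\in G}W_u(A).\tag{7}$$

The second comparison follows from (6). By (4), the prior integral of $W_\theta(A)$ is at most $4W^*(A)$. On the set $(1-1/L)\hat\theta(A)+L^{-1}\Theta_{1/2}$ we have $W_\theta(A)\ge W^*(A)/4$. This set has volume $\gtrsim1$. Its entries are at least $1/(2ML)$, so the prior density on it is $\gtrsim1$. Thus the prior integral is $\asymp W^*(A)$, and normalizing proves (7).

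For $A\sim B$, the transition probability is $\pi(B)/[2|I|(\pi(A)+\pi(B))]$. By (5) and (7), this is $\asymp1$. The variational formula for the gap therefore gives
$$t_{\rm rel}\asymp\sup_f\frac{\operatorname{Var}_\pi f}{\pi(\Gamma f)},\qquad\Gamma f(A)=\sum_{B\sim A}(f(A)-f(B))^2.\tag{8}$$

### Upper bound

We treat $\pi$ as a mixture, in the spirit of [2, 13]. Put $\pi_u=W_u/Z(u)$. The next lemma is the canonical path argument for graphs of bounded cutwidth [1, 5].

**Lemma 7.** Uniformly in $u\in\Theta'$, $\operatorname{Var}_{\pi_u}f\lesssim\pi_u(\Gamma f)$.

*Proof.* Let $A,B$ be independent with law $\pi_u$. For $0\le j\le L+1$, define the states
$$H_j=\{i\in B:i\le j-w\}\cup\{i\in A:i>j\},$$
$$H'_j=\{i\in A:i\le j-w\}\cup\{i\in B:i>j\}.$$
Then $H_0=A$ and $H_{L+1}=B$.

Each of $A,B$ has at most one element in $(j-w,j]$. So the map $(A,B)\mapsto(H_j,H_j')$ is at most $(w+1)^2$-to-one. Since $\pi_u(A)\propto\prod_{i\in A}\lambda R_i$, we also have $\pi_u(A)\pi_u(B)\asymp\pi_u(H_j)\pi_u(H'_j)$. Summing over $H'_j$ gives $\Pr(H_j=H)\lesssim\pi_u(H)$.

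The state $H_{j-1}\cap H_j$ is equal or adjacent to each of $H_{j-1}$ and $H_j$. By Cauchy–Schwarz, $(f(A)-f(B))^2\lesssim\sum_j\Gamma f(H_j)$. Taking expectations proves the lemma. ∎

Let $u^*$ maximize $Z$ on $G$, and put $m_u=\pi_u(f)$. Each $u\in G$ is joined to $u^*$ by a path in $\Theta'$ on which $Z\ge e^{-D'-1}Z(u)$. Sample this path in steps of size at most $\xi$, round to $G$, and erase loops. This gives a sequence of distinct points $v\in G$ from $u$ to $u^*$. Consecutive points are within $3\xi$, and each satisfies $Z(v)\ge e^{-D'-2}Z(u)$.

For consecutive points $v,v'$, (6) gives $\pi_{v'}\le e^6\pi_v$. Hence
$$(m_{v'}-m_v)^2\le\pi_{v'}\big((f-m_v)^2\big)\le e^6\operatorname{Var}_{\pi_v}f.$$
By Cauchy–Schwarz, Lemma 7 and (7),
$$Z(u)\,\pi_u\big((f-m_{u^*})^2\big)\lesssim e^{D'}\sum_{v\in G}Z(v)\,\pi_v(\Gamma f)\lesssim e^{D'}\,Y\,\pi(\Gamma f).$$
Summing over $u$ and using (7) gives $\operatorname{Var}_\pi f\lesssim e^{D'}\pi(\Gamma f)$. So $t_{\rm rel}\lesssim e^{D'}$.

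### Lower bound

Since $t_{\rm rel}\ge1$, we may assume $e^{D'}\ge2e^3|G|$. Choose $x,y\in\Theta'$ such that every path between them in $\Theta'$ meets
$$V=\{\theta\in\Theta':Z(\theta)\le z\},\qquad z=e^{1-D'}\min\{Z(x),Z(y)\}.$$
Let $U$ be the path component of $x$ in $\Theta'\setminus V$, so that $y\notin U$.

Put $W^V(A)=\max_{\theta\in V}W_\theta(A)$. Applying (6) at the net points within $\xi$ of $V$ gives
$$\sum_AW^V(A)\le e^2|G|z\le\tfrac12\min\{Z(x),Z(y)\}.\tag{9}$$
Moreover, for $\theta\in\Theta'$,
$$\text{if exactly one of }\theta,\ \hat\theta(A)\text{ lies in }U,\text{ then }W_\theta(A)\le W^V(A).\tag{10}$$
Indeed, the segment between these two points meets $V$. The logarithm of the weight of $A$ is concave in the parameter, so its minimum on the segment is attained at the endpoint $\theta$.

Let $F=\{A:\hat\theta(A)\in U\}$. By (9) and (10),
$$\sum_{A\in F}W^*(A)\ge Z(x)-\sum_{A\notin F}W_x(A)\ge Z(x)/2.$$
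In the same way, $\sum_{A\notin F}W^*(A)\ge Z(y)/2$. Hence $\operatorname{Var}_\pi\mathbf 1_F\gtrsim e^{D'}z/Y$.

If $A\sim B$ and exactly one of them lies in $F$, then (5) and (10) give
$$W^*(A)\asymp W^*(B)\asymp W_{\hat\theta(B)}(A)\le W^V(A).$$
So $\pi(\Gamma\mathbf 1_F)\lesssim z/Y$ by (9). Now (8) gives $t_{\rm rel}\gtrsim e^{D'}$.

For lazy reversible chains, $(t_{\rm rel}-1)\log2\le t_{\rm mix}\le\lceil t_{\rm rel}\log(4/\min\pi)\rceil$; see [10, Chapter 12]. Here $t_{\rm mix}\ge1$, and $\log(1/\min\pi)=O(L)$ by (7). This proves (a).

### The limit

Cutting the data at a multiple of $d$ can only remove states. So $\log Z$ is superadditive, and it is $O(L)$ in absolute value for fixed $\theta$. By Kingman's theorem, $L^{-1}\log Z(\theta)$ converges almost surely to
$$\eta(\theta)=\lim L^{-1}E\log Z(\theta).$$
The functions $L^{-1}\log Z$ are $(M/t)$-Lipschitz on $\Theta_t$. So, almost surely, the convergence is uniform on every $\Theta_t$, and $D_t(L^{-1}\log Z)\to D_t(\eta)$. By (4), Lemma 6 applies with $K=1$ to both $L^{-1}\log Z$ and $\eta$. Letting $t\to0$ proves (b). ∎

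## 4. The lower bound in Theorem 2

The idea is to bound $Z$ below by a single term of (1), and above by dropping the overlap constraint. The second step costs little near a weight matrix that rejects all windows outside a given segmentation.

Let $A^*$ be a set of starts with disjoint windows, where membership of $i$ is a fixed function of the hidden states at $i-1$ and $i$. Call $A^*$ **$\varepsilon$-admissible** with *centre* $\theta^*\in\overline\Theta$ if the following hold.

- (A1) Its windows cover a fraction $a\in(0,1)$ of the positions. Given $i\in A^*$, the word $S^{(i)}$ has the product law $\theta^*_{1:w}$.
- (A2) The uncovered letters have frequency vector $\theta_0^*$, whose entries are at least $\varepsilon$.
- (A3) The profile $\nu$ of every start outside $A^*$ satisfies $\Phi^\varepsilon_{\theta^*}(\nu)\le-\varepsilon$.

Admissibility is preserved when $\varepsilon$ decreases. Put $\delta=\varepsilon^2/6$, $a_*=\min(a,1-a)$ and
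$$\operatorname{dist}(\theta,\theta')=\max\Big\{\|\theta_0-\theta_0'\|,\ \frac1w\sum_{k=1}^w\|\theta_k-\theta'_k\|\Big\}.$$

**Lemma 8.** There is $C(\varepsilon)$ with the following property. If $A^*$ is $\varepsilon$-admissible and $w\ge C(\varepsilon)(1+|\log\lambda|+\log(1/a_*))$, then there is a number $\eta^*$ such that
$$\liminf_{\theta\to\theta^*}\eta(\theta)\ge\eta^*,$$
while $\eta(\theta)\le\eta^*-a_*\delta^2/8$ for all $\theta\in\Theta$ with $\operatorname{dist}(\theta,\theta^*)=\delta$.

*Proof.* Write $\mu=\theta^*_{1:w}$. Keeping only the state $A^*\cap I$ in $Z$ and applying the ergodic theorem gives
$$\eta(\theta)\ge(1-a)\sum_m\theta_0^*(m)\log\theta_0(m)+\frac aw\,E_\mu\log(\lambda\theta_{1:w}).$$
Let $\eta^*$ be the value of the right side at $\theta^*$, with $0\log0=0$. The first assertion follows.

Now let $\operatorname{dist}(\theta,\theta^*)=\delta$. Bound the sum in (1) by $\prod_{i\in I}(1+\lambda R_i)$. For each $i\in A^*$, combine the factor $1+\lambda R_i$ with the factors $\theta_0(\cdot)$ of its window. Taking expected logarithms gives
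$$\eta(\theta)-\eta^*\le-(1-a)\,\mathrm{KL}(\theta_0^*\|\theta_0)+\frac aw\,E_\mu\log\frac{\theta_0^{\otimes w}+\lambda\theta_{1:w}}{\lambda\mu}+\max_\nu E_\nu\log(1+\lambda R).\tag{11}$$
Here $R=\theta_{1:w}/\theta_0^{\otimes w}$, and $\nu$ ranges over the profiles in (A3). Put
$$x=\frac1w\sum_{k=1}^w\|\theta_k^*-\theta_0\|,\qquad y=\frac1w\sum_{k=1}^w\|\theta_k^*-\theta_k\|,\qquad z=\|\theta_0^*-\theta_0\|.$$
Then $\max(y,z)=\delta$.

*First term.* By Pinsker's inequality, it is at most $-(1-a)z^2/2$.

*Second term.* Since $a<1$, some start lies outside $A^*$. Replacing every $\theta_k^*$ by $\theta_0^*$ would make its score positive. The function $\log(\,\cdot+\varepsilon)$ is $(1/\varepsilon)$-Lipschitz on $[0,1]$, so (A3) forces
$$\frac1w\sum_{k=1}^w\|\theta_k^*-\theta_0^*\|\ge\varepsilon^2=6\delta.$$
Thus $x\ge5\delta$.

We use Jensen's inequality in the form $E\log X\le2\log E\sqrt X$, subadditivity of the square root, and the standard bound
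$$\sum_m\sqrt{u(m)v(m)}\le\sqrt{1-\|u-v\|^2/4}\le e^{-\|u-v\|^2/8}$$
for probability vectors $u,v$. The measures are products, so by Cauchy–Schwarz over the columns the second term is at most
$$\frac{2a}w\log\Big(\lambda^{-1/2}e^{-wx^2/8}+e^{-wy^2/8}\Big)\le-\frac{ay^2}4+2\lambda^{-1/2}e^{-3w\delta^2}.$$

*Third term.* We have
$$\log R(s)\le Q(s):=\sum_{k=1}^w\log\frac{\theta_k(s_k)+\varepsilon}{\theta_0(s_k)}.$$
Under $\nu$ the summands are independent. The entries of $\theta_0$ are at least $\varepsilon/2$, so each summand lies in an interval of length $B=\log(4/\varepsilon^2)$. Comparing $\theta$ with $\theta^*$ gives
$$\frac1wE_\nu Q=\Phi^\varepsilon_\theta(\nu)\le-\varepsilon+\frac\delta\varepsilon+\frac{2\delta}\varepsilon=-\frac\varepsilon2.$$
Put $\sigma=2\varepsilon/B^2\le1$. Hoeffding's lemma gives $E_\nu e^{\sigma Q}\le e^{-\sigma\varepsilon w/4}$. Since $\log(1+X)\le X^\sigma/\sigma$ for $X\ge0$, the third term is at most $\sigma^{-1}\lambda^\sigma e^{-\sigma\varepsilon w/4}$.

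Altogether,
$$\eta(\theta)-\eta^*\le-\frac{a_*\delta^2}4+2\lambda^{-1/2}e^{-3w\delta^2}+\sigma^{-1}\lambda^\sigma e^{-\sigma\varepsilon w/4}.$$
If $C(\varepsilon)$ is large enough, the last two terms sum to at most $a_*\delta^2/8$. ∎

**Lemma 9.** Suppose two disjoint sets of starts $A^*$ and $A^{**}$ both satisfy the hypotheses of Lemma 8, with corresponding numbers $a_*$ and $a_{**}$. Then $\Delta\ge\min(a_*,a_{**})\,\delta^2/8$.

*Proof.* Let the centres be $\theta^*$ and $\theta^{**}$. The list $(\theta_1^{**},\dots,\theta^{**}_w)$ is an average of profiles of starts outside $A^*$. By linearity, its score under $\theta^*$ is at most $-\varepsilon$. The list $(\theta_1^*,\dots,\theta_w^*)$ has score at least $w^{-1}\sum_k\mathrm{KL}(\theta_k^*\|\theta_0^*)\ge0$. The logarithms in the score are at most $2/\varepsilon$ in absolute value, so
$$\operatorname{dist}(\theta^*,\theta^{**})\ge\varepsilon^2/2>\delta.$$

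By symmetry, assume $\eta^*\le\eta^{**}$. Take points of $\Theta$ tending to the two centres. At both points, $\eta\ge\eta^*-o(1)$. Every path between them crosses the sphere of radius $\delta$ about $\theta^*$, where $\eta\le\eta^*-a_*\delta^2/8$. ∎

We need one elementary inequality. For probability vectors $u,v$ with $u>0$,
$$\sum_mu(m)\log\frac{v(m)+\varepsilon}{u(m)}\le5M\varepsilon-\tfrac12\|u-v\|^2.\tag{12}$$
To see this, put $v'=(v+\varepsilon)/(1+M\varepsilon)$. The left side equals $\log(1+M\varepsilon)-\mathrm{KL}(u\|v')$. Also $\|v'-v\|\le2M\varepsilon$, so $\|u-v'\|^2\ge\|u-v\|^2-8M\varepsilon$. Pinsker's inequality now gives (12).

**Proof of the lower bound.** In each case we exhibit two disjoint admissible sets. Since $\alpha\le1-\varepsilon$, they satisfy $\min(a_*,a_{**})\ge\varepsilon\alpha_*$, and Lemma 9 finishes the proof.

(a) Take the starts of motif 1 and the starts of motif 2. Both sets are admissible by the definition of separation.

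(b) Let $A^*$ be the set of starts of motif 1, and put $A^{**}=A^*+1$. These sets are disjoint for $w\ge2$, and both have coverage $\alpha_1$.

The letter following an occurrence belongs to a new token. It is therefore independent of the occurrence; call its law $\nu^+$. Then (A1) holds for $A^{**}$ with columns $(\mu^1_2,\dots,\mu^1_w,\nu^+)$. Counting letters gives
$$(1-\alpha_1)(\theta_0^{**}-b^1)=\frac{\alpha_1}w(\mu_1^1-\nu^+).$$
Hence $\|\theta_0^{**}-b^1\|\le2/(\varepsilon w)$.

If $i\notin A^{**}$, then $i-1\notin A^*$. The score of $i$ under $\theta^{**}$ and the score of $i-1$ under $\theta^*$ share $w-1$ of their $w$ terms, apart from the change of background. So they differ by $O_\varepsilon(1/w)$. Thus $A^{**}$ is $(\varepsilon/2)$-admissible once $w$ exceeds a constant depending on $\varepsilon$.

(c) Let $A^*$ be the set of motif blocks, with centre $(q,\mu^1)$. Let $A^{**}$ be the set of background blocks, with centre $(\bar\mu,q,\dots,q)$. Put $\varepsilon'=\varepsilon^2/(12M)$. Using concavity of the logarithm for the first, the two scores in (A3) are at most
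$$\sum_mq(m)\log\frac{\bar\mu(m)+\varepsilon'}{q(m)}\qquad\text{and}\qquad\sum_m\bar\mu(m)\log\frac{q(m)+\varepsilon'}{\bar\mu(m)}.$$
By (12), both are at most $-\varepsilon'$. So both sets are $\varepsilon'$-admissible. ∎

**Proof of Proposition 3.** (i) Put $\beta=(1-\alpha)q_{\min}$, a lower bound for the entries of $b^j$. Every relevant score is at most $\kappa\log\varepsilon+\log(2/\beta)$. This is at most $-\varepsilon$ for small $\varepsilon$.

(ii) The vector $b^j$ is a convex combination of $q$ and the column averages of the other motifs. So $b^j\to q$ in probability, and it suffices to bound the scores with background $q$, with some slack.

A window consists of a motif suffix, background letters and a motif prefix, any of which may be empty. Hence there are $O(J^2w^2)$ possible arrangements, and each uses any column at most once.

If the window is not an occurrence of motif $j$, then $\nu_k$ is either $q$ or a column independent of $\mu_k^j$. By (12), the expected score is at most $5M\varepsilon-\frac12E\|\mu^1_1-q\|^2$. This is at most $-3\varepsilon$ for small $\varepsilon\le q_{\min}/2$. Changing one column changes the score by $O(1/w)$. McDiarmid's inequality and a union bound show that all these scores are at most $-2\varepsilon$ with probability tending to one. ∎

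## 5. The upper bound (3), and Theorem 5

Consider the path
$$\theta_k(t)=e^{-t}\theta_k+(1-e^{-t})q\qquad(0\le k\le w,\ \ 0\le t\le\infty).$$
It ends at $(q,\dots,q)$ for every $\theta$. So if $h(\theta(t))\ge h(\theta)-K$ for all $\theta$ and $t$, then $D(h)\le K$.

**Proof of (3).** Regard $\phi_t=Z(\theta(t))/\prod_iq(S_i)$ as a function of the data. Let $E_i$ average the $i$th letter against $q$. We have
$$\frac{d}{dt}\frac{\theta_k(t)}q=1-\frac{\theta_k(t)}q,$$
and $\theta_k(t)/q$ has mean one under $q$. Differentiating each product in $\phi_t$ therefore gives
$$\frac{d}{dt}\phi_t=\sum_{i=1}^L(E_i\phi_t-\phi_t).\tag{13}$$

Condition on the hidden states and on all letters except $S_i$. If $i$ is a background position, then $S_i\sim q$. The conditional mean of $E_i\phi_t/\phi_t$ is then $E_i\phi_t\cdot E_i(1/\phi_t)\ge1$. At a motif position, this ratio is at least zero. Hence $\frac d{dt}E\log\phi_t\ge-\alpha L$, and so
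$$\eta(\theta(t'))\ge\eta(\theta(t))-\alpha(t'-t)\qquad(t\le t'<\infty).\tag{14}$$

Let $\eta^0$ be the limit function for i.i.d. data with law $q$. By (14) with $\alpha=0$, it is nondecreasing along the path.

Resampling the motif letters from $q$ turns the planted data into such i.i.d. data. For $t\ge\log2$, all entries of $\theta(t)$ are at least $q_{\min}/2$. Changing one letter then changes $\log Z$ by at most $\log(2/q_{\min})$. So $|\eta-\eta^0|\le\alpha\log(2/q_{\min})$ on this part of the path.

Use (14) up to time $\log2$, and this comparison afterwards. For all $t$,
$$\eta(\theta(t))\ge\eta(\theta)-\alpha\log2-2\alpha\log(2/q_{\min}).$$
This proves (3) and completes Theorem 2. ∎

**Proof of Theorem 5(a).** Put $n=L/w$, $g=q^{\otimes w}$ and $\zeta=\sqrt{(\log n)/n}$. Let $\hat g$ be the empirical law of the blocks. By Hoeffding's inequality and Borel–Cantelli, almost surely $\max_s|\hat g(s)-g(s)|\le\zeta$ for all large $n$. Constants below depend only on $q$ and $w$.

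Put $\phi_t=f_{\theta(t)}/g$ and $\ell(t)=\sum_s\hat g(s)\log\phi_t(s)$. By (2), $\log Z(\theta(t))$ equals $n\ell(t)$ plus a constant. We always have
$$\ell(t)\le\mathrm{KL}(\hat g\|g)=O(\zeta^2).$$

Let $K(s,s')=q(s_k')$ if $s$ and $s'$ differ exactly at position $k$, and $K(s,s')=0$ otherwise. The calculation in (13), applied to one block, gives
$$\ell'(t)=\sum_{s,s'}\hat g(s)K(s,s')\Big(\frac{\phi_t(s')}{\phi_t(s)}-1\Big).$$
Let $1+y$ be the largest ratio $\phi_t(s')/\phi_t(s)$ over neighbouring words. Every bracket has absolute value at most $y$, so replacing $\hat g$ by $g$ changes the sum by $O(\zeta y)$.

The weights $g(s)K(s,s')$ are symmetric. After the replacement, each unordered pair therefore contributes a positive multiple of $X+1/X-2\ge0$, where $X$ is its ratio. Thus
$$\ell'(t)\ge c\,\frac{y^2}{1+y}-C\zeta y.$$

For large $n$, it follows that $\ell'(t)<0$ forces $y=O(\zeta)$. The Hamming graph is connected and $\sum_sg(s)\phi_t(s)=1$, so then $\phi_t=1+O(\zeta)$. In that case
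$$\ell(t)=\sum_s(\hat g(s)-g(s))(\phi_t(s)-1)+O(\zeta^2)=O(\zeta^2).$$

So there is $C'$ such that $\ell\le C'\zeta^2$ everywhere, and $\ell'\ge0$ wherever $\ell<-C'\zeta^2$. Consequently
$$\ell(t)\ge\min\{\ell(0),-C'\zeta^2\}\ge\ell(0)-2C'\zeta^2.$$
Hence $D(\log Z)\le2C'\log n$, and Theorem 1(a) applies. ∎

**Proof of Theorem 5(b).** The construction resembles the spurious optimum of Gaussian mixtures with fixed unequal weights [15].

Let $b$ be uniform and let $u=(1,-1,0,\dots,0)$. For small $|\tau|$, define $\theta^\tau$ by
$$\theta^\tau_0=b-p_0\tau u,\qquad\theta_k^\tau=b+(1-p_0)\tau u\quad(1\le k\le w).$$
Fix a small $\tau>0$, and draw the blocks from $g=f_{\theta^\tau}$. By (2), $w\eta(\theta)$ equals a constant minus $\mathrm{KL}(g\|f_\theta)$.

As a polynomial in $\tau$, $f_{\theta^\tau}(s)$ has no linear term. So $f_{\theta^\tau}-f_{\theta^{-\tau}}=O(\tau^3)$, and $\mathrm{KL}(g\|f_{\theta^{-\tau}})=O(\tau^6)$.

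Under $f_\theta$, the covariance of $\mathbf 1\{s_1=1\}$ and $\mathbf 1\{s_2=1\}$ is
$$p_0(1-p_0)\,(\theta_1(1)-\theta_0(1))\,(\theta_2(1)-\theta_0(1)).$$
Under $g$ it equals $p_0(1-p_0)\tau^2$. On any path from $\theta^\tau$ to $\theta^{-\tau}$, the factor $\theta_1(1)-\theta_0(1)$ changes sign, so the covariance vanishes somewhere. At that point $\|g-f_\theta\|\ge c\tau^2$. By Pinsker's inequality,
$$w\Delta\ge c^2\tau^4/2-O(\tau^6)>0.$$

For identifiability we use Kruskal's theorem [8] in rank two. A sum of two rank-one three-way arrays, whose two factors are linearly independent in each direction, has a unique such decomposition up to order. If at least three motif columns differ from the background, split the positions into three groups that each contain one of them. The two product components are then determined by $g$, and $p_0\ne1/2$ fixes their order. This applies here when $w\ge3$. It also applies to the long motifs of Theorem 2(c). ∎

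## 6. Proof of Theorem 4

For a real function $\psi$ on words, let $\bar\psi(\theta_1,\dots,\theta_w)=\sum_s\theta_{1:w}(s)\psi(s)$ be its multilinear extension.

**Lemma 10.** We have $\Delta\ge\lambda D(\bar r)/d-C\lambda^2$, where $C$ depends only on $M$, $w$ and a positive lower bound $\beta$ for the entries of $b$.

*Proof.* Since $0\le\bar r\le\beta^{-w}$, we may assume that $\lambda$ is small. Put $z=\|\theta_0-b\|$, and consider the region $z\le\beta/2$. Put $x_i=\lambda R_i$ for $i\in I$, and $x_i=0$ otherwise. In this region $x_i=O(\lambda)$.

Let $\Xi_i$ be the sum in (1) restricted to $A\subset[1,i]$, with $\Xi_i=1$ for $i\le0$. Then $\Xi_i=\Xi_{i-1}+x_i\Xi_{i-w}$, so $1\le\Xi_i/\Xi_{i-1}\le1+x_i$. It follows that $\Xi_{i-w}/\Xi_{i-1}=1-O(\lambda)$, and hence $\log(\Xi_i/\Xi_{i-1})=x_i+O(\lambda^2)$.

Sum over $i$ and apply the ergodic theorem. With $\tilde\eta=\eta-\sum_mb(m)\log b(m)$, we obtain
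$$\tilde\eta(\theta)=-\mathrm{KL}(b\|\theta_0)+\frac\lambda d\,\bar r(\theta_1,\dots,\theta_w)+O(\lambda z+\lambda^2).$$
Since $\mathrm{KL}(b\|\theta_0)\ge z^2/2$, this has three consequences.

- At $z=0$, we have $\tilde\eta=\lambda\bar r/d+O(\lambda^2)$.
- Throughout the region, $\tilde\eta\le\lambda\bar r/d+O(\lambda^2)$.
- At $z=\beta/2$, we have $\tilde\eta<0$ for small $\lambda$.

Consider a path between two points with $\theta_0=b$. If it stays in the region, the minimum of $\tilde\eta$ along it is at most $\lambda/d$ times the minimum of $\bar r$ along it, plus $O(\lambda^2)$. If it leaves the region, the same bound holds because $\bar r\ge0$. The lemma follows from the definition of depth. ∎

**Lemma 11.** If some superlevel set of $\psi$ is disconnected in the Hamming graph, then $D(\bar\psi)>0$.

*Proof.* Choose a component on which the maximum $\kappa$ of $\psi$ is smallest. Let $B$ be the set of maximizers in that component, and let $\partial B$ be the set of its neighbours outside $B$. Then $\psi\le\kappa-\gamma$ on $\partial B$ for some $\gamma>0$. Also, some word $s'\notin B$ has $\psi(s')\ge\kappa$.

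Suppose that $\theta_{1:w}(B^c)=x$, where $0<x<M^{-w}$. A most likely word $s^*$ then lies in $B$. For any $s\notin B\cup\partial B$, some position $k$ has $\theta_k(s_k)\le x^{1/w}$.

Change $s$ into $s^*$ one letter at a time, beginning at $k$. The first change multiplies the probability by at least $1/(Mx^{1/w})$, and later changes do not decrease it. The walk visits $\partial B$, which has probability at most $x$. Therefore $\theta_{1:w}(s)\le Mx^{1+1/w}$.

It follows that $\bar\psi\le\kappa-\gamma x+O(x^{1+1/w})$ on the surface $\theta_{1:w}(B^c)=x$. Fix $x$ so small that this bound is less than $\kappa$. Every path from near a point mass in $B$ to near the point mass at $s'$ crosses this surface. ∎

Lemmas 10 and 11 prove the first assertion of Theorem 4.

**Proof of (a).** Let $\omega$ be the word of a motif with $p_j>Pq_{\max}^{w-1}$. Let $s$ differ from $\omega$ only at position $k$, so that $s$ is not a motif. Entrywise, $(1-P)q\le b\le(1-P)q+P$. Hence
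$$\frac{r(\omega)}{r(s)}\ge\frac{1-P+p_j/q^{\otimes w}(\omega)}{1-P+P/q(\omega_k)}>1.$$
So $r$ has two strict local maxima. The lower one is isolated in its own superlevel set, which also contains the other. ∎

**Proof of (b).** Let $\omega$ be the motif, let $n_m$ be the number of times letter $m$ appears in it, and put $p=p_1$. For integers $|e|<w$, put
$$F_e=\{s:\ s_k=\omega_{k+e}\text{ whenever }1\le k,\,k+e\le w\}.$$
For each offset $e$, a given window meets an occurrence at that offset with probability $p+O(p^2)$. It meets two occurrences with probability $O(p^2)$. Therefore
$$4^wg(s)=1+p\sum_e\big(4^{w-|e|}\mathbf 1_{F_e}(s)-1\big)+O(p^2),$$
$$4b(m)=1+p(4n_m-w)+O(p^2).$$
It follows that $r=\text{const}+p\psi+O(p^2)$, where
$$\psi(s)=\sum_e4^{w-|e|}\mathbf 1_{F_e}(s)-4\sum_kn_{s_k}.$$

On $F_{-1}\cup F_0\cup F_1$ we have $\psi\ge4^{w-1}-4w(w-1)$, because each $n_m\le w-1$. Elsewhere,
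$$\psi<2\sum_{e=2}^\infty4^{w-e}=\tfrac23\,4^{w-1}.$$
For $w\ge5$ we have $4^{w-1}/3>4w(w-1)$. So $F_{-1}\cup F_0\cup F_1$ is a superlevel set of $\psi$.

The Hamming distance from $F_0=\{\omega\}$ to $F_{\pm1}$ is $\#\{k:\omega_k\ne\omega_{k+1}\}\ge2$. Hence this superlevel set is disconnected. By Lemma 11,
$$D(\bar r)\ge pD(\bar\psi)-O(p^2)\ge c'p$$
for small $p$. Lemma 10 gives $\Delta\ge\lambda(c'p-C\lambda)$, which proves (b). ∎

## 7. Limitations

The constants in Theorem 2 are not optimized. For short motifs, Theorem 4 requires $\lambda$ to be small, so it does not cover the choice $p_0=\sum_jp_j$ used in the simulations of [14]. For the original sampler with no motif, (3) gives subexponential mixing, but polynomial mixing is not proved here.
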